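# A short proof that $p$-groups with powerful central quotient have noninner automorphisms of order $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Abdollahi's theorem on finite nonabelian $p$-groups $G$ with $G/Z(G)$ powerful, including the case $p=2$ and all assertions about fixed subgroups. The proof consists of a counting argument and a few explicit automorphisms. It needs only that every element of $\Phi(G/Z(G))$ is a $p$-th power, and the automorphism it produces always fixes $Z(G)$ elementwise.

## 1. Introduction

All groups are finite, and "fixes" means "fixes elementwise". We write $P^n$ for the subgroup generated by the $n$-th powers in $P$. A $p$-group $P$ is *powerful* if $P'\le P^p$ for odd $p$, or $P'\le P^4$ for $p=2$.

**Theorem A** (Abdollahi [2, Theorem 2.6]). *Let $G$ be a nonabelian $p$-group such that $G/Z(G)$ is powerful.*

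1. *If $p$ is odd or $Z(G)$ is noncyclic, then $G$ has a noninner automorphism of order $p$ fixing $\Phi(G)$.*
2. *If $p=2$, then $G$ has a noninner automorphism of order $2$ fixing $\Phi(G)$ or $\Omega_1(Z(G))$.*

*Moreover, there is a powerful $2$-group of class $2$ in which every automorphism of order $2$ fixing the Frattini subgroup is inner.*

### Previous work

Groups of class $2$ were treated by Liebeck [9] for odd $p$ and by Abdollahi [1] for all $p$.

The proof of Theorem A in [2] starts from two theorems. The first is the reduction of Deaconescu and Silberberg [5] to the case $C_G(Z(\Phi(G)))=\Phi(G)$. The second is the bound of Lubotzky and Mann [10] on the number of generators of a subgroup of a powerful group. For $p=2$, a central product argument and a case analysis then reduce to metacyclic groups. These are handled using the King–Hempel presentations and [1]. A referee's variant [2, Remark 2.7] shortens the last stage but keeps the reduction to metacyclic groups. The same paper has a second, cohomological proof for odd $p$.

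Ghoraishi [7] later strengthened the reduction of [5], and Singh, Garg and Kalra [11] gave a short proof of his result. In a recent preprint, Kızmaz [8] proves that every nonabelian $p$-group has a noninner automorphism of order $p$. His argument uses derivations and transfer and is much longer. His main theorems do not assert that $\Phi(G)$ is fixed. I know of no earlier proof of the whole of Theorem A simpler than that of [2] with the referee's variant.

### What is new

We prove the following stronger statement directly.

**Theorem B.** *Let $G$ be a nonabelian $p$-group such that every element of $\Phi(G/Z(G))$ is a $p$-th power in $G/Z(G)$. Then $G$ has a noninner automorphism of order $p$ fixing $Z(G)$. If $p$ is odd or $Z(G)$ is noncyclic, it can be chosen to fix a maximal subgroup containing $Z(G)\Phi(G)$.*

The hypothesis holds when $G/Z(G)$ is powerful. This is a standard fact, and we include its short proof in Section 3. So Theorem B gives parts 1 and 2 of Theorem A. The example is verified in Section 4. For odd $p$ the hypotheses of the two theorems are equivalent. For $p=2$ that of Theorem B is strictly weaker, as the dihedral group of order $16$ shows.

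There are three simplifications.

* Working modulo $Z(G)\Phi(G)$, we need no preliminary reduction theorem.
* A count of $p$-th powers in $\operatorname{Inn}(G)$ replaces the Lubotzky–Mann bound (Step 1).
* For $p=2$ we first construct an automorphism of order $4$. The same count shows that it is noninner, and multiplying it by a suitable inner automorphism gives an involution (Step 4). This replaces the central products, the metacyclic groups and the class $2$ theorem.

We keep some ingredients of [2] and prove them where they are used: the central automorphisms, the classical construction in Step 2, and the choice of $a$ for odd $p$, which [2] credits to a referee. The map in Step 5 is a closed formula for an automorphism used in [2]. A cancellation property related to $(*)$ below appears in [4], as a hypothesis on $G$ itself.

## 2. Proof of Theorem B

Automorphisms act on the right, and $[g,h]=g^{-1}g^h$. We use the identity
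$$(gh)^p=g^ph^p[h,g]^{\binom p2}\qquad\text{whenever $[h,g]$ is central.}\tag{1}$$

Write $\bar g$ for conjugation by $g$, so that $\alpha^{-1}\bar g\alpha=\overline{g^\alpha}$ for $\alpha\in\operatorname{Aut}(G)$. Put
$$Z=Z(G),\qquad F=Z\Phi(G),\qquad P=\operatorname{Inn}(G)\cong G/Z.$$
Then $F$ is the preimage of $\Phi(P)$. Thus $G/F\cong P/\Phi(P)$ is elementary abelian of order $p^d$, where $d\ge2$ because $G/Z$ is not cyclic. Fix $z\in Z$ of order $p$.

### Step 1. Counting $p$-th powers

Each homomorphism $\lambda\colon G\to\mathbb Z/p$ vanishing on $F$ gives an automorphism $g\mapsto gz^{\lambda(g)}$. Since $z\in F$, these form an elementary abelian group $C$ of order $p^d$. A nontrivial element of $C$ has order $p$ and fixes the maximal subgroup $\ker\lambda\ge F$. If one of them is noninner we are done, so assume that $C\le P$.

As $C$ acts trivially on $G/Z$, it is central in $P$. Hence
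$$P/C\longrightarrow\Phi(P),\qquad uC\longmapsto u^p$$
is a well-defined map of sets. It is onto by hypothesis, and both sets have $|P|/p^d$ elements. So it is injective:
$$u,v\in P,\quad u^p=v^p\quad\Longrightarrow\quad uC=vC.\tag{$*$}$$
In particular, **every automorphism of order $p$ outside $C$ is noninner.**

### Step 2. An automorphism outside $C$

Suppose we have a maximal subgroup $M\ge F$ and elements
$$x\in G\setminus M,\qquad a\in Z(M)\setminus\langle z\rangle\qquad\text{with}\qquad (xa)^p=x^p.\tag{2}$$
The elements $x$ and $xa$ lie outside $M$, act in the same way on $M$, and have the same $p$-th power. So there is an automorphism $\beta$ of $G$ that fixes $M$ and sends $x$ to $xa$. Since $x^{\beta^k}=xa^k$, it has the same order as $a$. Since $a\notin\langle z\rangle$, it lies outside $C$. By Step 1, we are done if $a$ has order $p$.

If $Z$ is noncyclic, take any such $M$ and $x$, and any $a\in Z\setminus\langle z\rangle$ of order $p$. This settles that case. From now on, $Z$ is cyclic.

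### Step 3. Choosing $a$

Let $H=\{h\in G:\bar h\in C\}$. Then $H/Z\cong C$ and $[H,G]\le\langle z\rangle$. Also $C_G(H)=F$, since $F$ is the set of fixed points of $C$. We look for
$$a\in H\setminus Z\qquad\text{with}\qquad a^p=z^{\binom p2}.\tag{3}$$

Suppose that $|Z|>2$. Then $z^{\binom p2}\in Z^p$: this element is trivial for odd $p$, and for $p=2$ it is the involution of a cyclic $2$-group of order at least $4$. By (1), the $p$-th power map therefore induces a homomorphism $H/Z\to Z/Z^p$. These groups have orders $p^d$ and $p$, so some $a\in H\setminus Z$ has $a^p\in Z^p$. Multiplying $a$ by a suitable element of $Z$ gives (3).

If $|Z|=2$, then $h^2\in\langle z\rangle$ for all $h\in H$, and any $a\in H$ with $a^2\ne1$ satisfies (3).

Thus (3) has a solution unless $H$ is an elementary abelian $2$-group. We leave that case to Step 5.

Given $a$ as in (3), the map $g\mapsto[a,g]$ is a homomorphism of $G$ onto $\langle z\rangle$. Its kernel $M=C_G(a)$ is a maximal subgroup containing $F$, and $a\in Z(M)$. Choose any $x$ with $[a,x]=z^{-1}$. By (1) and (3) we have $(xa)^p=x^p$, so (2) holds. For odd $p$ the element $a$ has order $p$, and **the proof for odd $p$ is complete.**

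### Step 4. The case $p=2$ and $a^2=z$

Here $x$ may be any element outside $M$. Let $\beta$ be the automorphism of Step 2. Both $\beta^2$ and $\bar a$ fix $M$ and send $x$ to $xz$. So $\beta^2=\bar a$, which is a central involution of $P$. Therefore
$$(\beta\bar x)^2=\beta^2\,\overline{x^\beta}\,\bar x=\bar a\,\bar x\,\bar a\,\bar x=\bar x^{\,2}.\tag{4}$$
If $\beta$ were inner, then (4) and $(*)$ would give $\beta\in C$, which is false. So every element of the coset $\beta P$ is noninner. Every element of this coset also fixes $Z$, so it remains to find an involution in it.

* If $a\notin F=C_G(H)$, we may choose $x$ in $H$. Then $(\beta\bar x)^2=\bar x^{\,2}=1$ by (4).
* If $a\in F$, then $\bar a=\bar y^{\,2}$ for some $y\in G$, by hypothesis. Thus $a\in y^2Z$, so $y\in C_G(a)=M$. Hence $\beta$ fixes $y$ and commutes with $\bar y$, and $(\beta\bar y)^2=\beta^2\bar y^{\,2}=\bar a^{\,2}=1$.

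### Step 5. The case $p=2$ and $H$ elementary abelian

Now $H\le C_G(H)=F$. Since $d\ge2$, we can choose $a,b\in H$ independent modulo $Z$. Write $g^a=gz^{\lambda(g)}$ and $g^b=gz^{\mu(g)}$, with $\lambda,\mu$ as in Step 1, and define
$$g^\alpha=a^{\mu(g)}\,g\,b^{\lambda(g)}.$$
As $a$ and $b$ commute,
$$g^\alpha h^\alpha=a^{\mu(g)}\,g\,a^{\mu(h)}\,b^{\lambda(g)}\,h\,b^{\lambda(h)}.$$
Move $a^{\mu(h)}$ to the left of $g$, and $b^{\lambda(g)}$ to the right of $h$. Each move contributes the factor $z^{\lambda(g)\mu(h)}$, and the two factors cancel. So $g^\alpha h^\alpha=(gh)^\alpha$.

The endomorphism $\alpha$ fixes $F$, and in particular it fixes $Z$ and the involutions $a,b$. Hence $\alpha^2=1$. If $\lambda(g)\ne0$ then $g^\alpha\notin gZ$, so $\alpha\notin C$. By Step 1, $\alpha$ is a noninner automorphism of order $2$. This proves Theorem B. $\qquad\blacksquare$

## 3. Powers in powerful groups

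The following standard fact is due to Lubotzky and Mann [10]; see also [6, Chapter 2]. We include the usual successive approximation argument to keep the proof of Theorem A self-contained.

**Lemma.** *If $P$ is a powerful $p$-group, then every element of $\Phi(P)$ is a $p$-th power.*

*Proof.* Put $P_1=P$ and $P_{i+1}=P_i^p[P_i,P]$. Then $P_2=\Phi(P)$, the series reaches $1$, and $P_i/P_{i+1}$ is elementary abelian and central in $P/P_{i+1}$. We claim that
$$[P_i,P]\le P_i^pP_{i+2}\quad(p\text{ odd}),\qquad\qquad [P_i,P]\le P_{i+2}\quad(p=2).\tag{5}$$

For $i=1$ this holds because $P$ is powerful. Assume it for $i$, so that $P_{i+1}=P_i^pP_{i+2}$. Let $u\in P_i$, $g\in P$ and $c=[u,g]\in P_{i+1}$. Then $[c,u]\in P_{i+2}$, and (1) gives
$$[u^p,g]=u^{-p}(uc)^p\equiv c^p[c,u]^{\binom p2}\pmod{P_{i+3}}.$$
For odd $p$ the right side lies in $P_{i+1}^pP_{i+3}$. For $p=2$ it lies in $P_{i+3}$, since then $c\in P_{i+2}$. As also $[P_{i+2},P]\le P_{i+3}$, this proves (5) for $i+1$.

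By (1) and (5),
$$(gu)^p\equiv g^pu^p\pmod{P_{i+2}}\qquad(g\in P,\ u\in P_i).$$
In particular, $u\mapsto u^pP_{i+2}$ is a homomorphism from $P_i$ onto $P_i^pP_{i+2}/P_{i+2}=P_{i+1}/P_{i+2}$.

Now let $w\in\Phi(P)$. Suppose that $w\equiv g^p\pmod{P_{i+1}}$, as is true for $i=1$ with $g=1$. Choose $u\in P_i$ with $u^p\equiv g^{-p}w\pmod{P_{i+2}}$. Then $w\equiv(gu)^p\pmod{P_{i+2}}$. By induction, $w$ is a $p$-th power. $\qquad\blacksquare$

## 4. The example

Liebeck [9] gave an example of order $128$. We verify one of order $64$, which appears with a different presentation in [2] and belongs to the family determined in [3]. Let
$$G=\langle u,v\mid u^{16}=v^4=1,\ u^v=u^5\rangle\cong C_{16}\rtimes C_4 .$$
The subgroup $G'=\langle u^4\rangle$ is central and lies in $G^4$, so $G$ is powerful of class $2$. Its Frattini subgroup is $\Phi=\langle u^2\rangle\times\langle v^2\rangle$. The formulas
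$$[u^iv^j,u^2]=u^{8j},\qquad [u^iv^j,v^2]=u^{8i}\tag{6}$$
show that $C_G(\Phi)=\Phi$.

Let $\alpha$ be an automorphism fixing $\Phi$, with $\alpha^2=1$. Let $g\in G$ and write $g^\alpha=gt$. For $f\in\Phi$ we have $f^g=(f^g)^\alpha=(f^g)^t$, so $t\in C_G(\Phi)=\Phi$. Now $g=g^{\alpha^2}=gt^2$ gives $t^2=1$, so $t\in\langle u^8,v^2\rangle$. Finally, $g^2=(g^2)^\alpha=(gt)^2$ shows that $t$ commutes with $g$.

For $g=u$ and for $g=uv$, (6) then forces $t\in\langle u^8\rangle$. These two elements generate $G$, so there are at most four such automorphisms $\alpha$. Conjugation by $1$, $u^2$, $v^2$ and $u^2v^2$ gives four such automorphisms, and they are distinct by (6). Hence every such $\alpha$ is inner. This completes the proof of Theorem A. $\qquad\blacksquare$
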